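\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\bu}{{\bar u}}
\newcommand{\bg}{{\bar g}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of uniqueness for entire graphs]
{A short proof of uniqueness for entire graphs\\ moving by mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daskalopoulos and S\'aez proved that a proper entire graph has at most one
graphical evolution by mean curvature whose second fundamental form obeys a
uniform lower bound. We give a one-page proof of their theorem that uses only
calculus and Dini's theorem. It compares the functions $e^{-u}$ in place of the
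height functions $u$, and it yields a stability estimate as well. The same
comparison covers graphs over subdomains. It also shows that, for entire graphs,
properness can be replaced by a lower bound on the initial height.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A family of hypersurfaces $M_t\subset\R^{n+1}$ moves by {\em mean curvature flow}
if its normal velocity is its mean curvature vector. We are concerned with
{\em entire graphs} $M_t=\{(x,u(x,t)):x\in\R^n\}$. Their induced metric is
\[
g=I+Du\otimes Du,
\]
and the flow becomes the following problem for the {\em height function} $u$:
\begin{equation}\label{eqn-IVP}
\begin{cases}
u_t=\tr\,(g^{-1}D^2u)
=\Big(\delta_{ij}-\dfrac{D_iu\,D_ju}{1+|Du|^2}\Big)D_{ij}u,
\quad &(x,t)\in\R^n\times(0,T],\\[2mm]
\lim_{t\to0}u(x,t)=u_0(x), &x\in\R^n .
\end{cases}
\end{equation}
The limit is only required to hold pointwise.

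\smallskip

Ecker and Huisken \cite{EH1,EH2} solved \eqref{eqn-IVP} for every locally
Lipschitz $u_0$, however fast it grows. {\em Uniqueness} is known under various
additional hypotheses. It holds for $n=1$ \cite{CZ}, and for initial data that are
radial \cite{BChL}, convex \cite{BBL}, convex at infinity \cite{BCaL}, or
asymptotic to a Lipschitz function \cite[Appendix E]{LS}. It also holds among
solutions of bounded curvature \cite{CY}.

\smallskip

Daskalopoulos and S\'aez \cite{DS} found a one-sided condition that allows
arbitrary growth and requires neither symmetry nor convexity. Let
$v=\sqrt{1+|Du|^2}$, and let $h^i_j$ be the second fundamental form of $M_t$ with
respect to the upward normal. Their condition is that, for a constant $c\ge0$,
\begin{equation}\label{eqn-curv}
v\,h^i_j\ge-c\,\delta^i_j\qquad\mbox{on } M_t,\ t\in(0,T].
\end{equation}
The matrix $(v\,h^i_j)$ is $g^{-1}D^2u$, and \eqref{eqn-curv} bounds its
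eigenvalues from below by $-c$. In terms of symmetric matrices, this says that
\begin{equation}\label{eqn-hess}
D^2u+c\,g\ge0 .
\end{equation}
The graph of $u_0$ is called {\em proper} if $u_0(x)\to+\infty$ as
$|x|\to\infty$. Our purpose is to give a short proof of the general uniqueness
theorem of that paper, \cite[Theorem 1.3]{DS}. We state it for continuous, rather
than locally Lipschitz, initial data.

\begin{thm}[Uniqueness for proper entire graphs]\label{thm-main}
Let $u_0\colon\R^n\to\R$ be a continuous function whose graph is proper. If
$u_1,u_2\colon\R^n\times(0,T]\to\R$ are smooth solutions of \eqref{eqn-IVP} that
satisfy \eqref{eqn-curv}, then $u_1=u_2$.
\end{thm}

The proof rests on two observations. First, the trace of \eqref{eqn-hess} is the
inequality $u_t\ge-nc$, which supplies all the information needed at $t=0$ and at
spatial infinity. Second, $e^{-u_2}-e^{-u_1}$ vanishes at infinity, and at a
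positive maximum of this function the induced metrics of the two graphs are
{\em ordered}. The traces of the nonnegative matrix in \eqref{eqn-hess} with
respect to the two metrics are then ordered too.

\begin{remark}
\begin{enumerate}[i)]
\item The closest earlier argument is the original one in \cite[Section 4]{DS},
which was adapted to general convex hypersurfaces in \cite{ADS}. It applies the
maximum principle to $u_1-u_2-\epsilon(t+\epsilon)u_1^2$. From it we take the idea
of using \eqref{eqn-curv} at a point where the two gradients are parallel. The
substitution $u\mapsto e^{-u}$ is the Kruzhkov transform from the theory of
Hamilton--Jacobi equations; see \cite{BC}.

\item The proof in \cite{DS} needs a localized height estimate on the moving
surfaces, a separate argument for uniform properness, and the interior curvature
estimates of \cite{EH2}. It then computes the difference of the two coefficient
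matrices, obtains the result for a short time by letting $\epsilon\to0$, and
iterates. None of these steps is needed here, and we use no result from the papers
cited.

\item The proof shows more. For solutions satisfying \eqref{eqn-curv} with
possibly different continuous proper initial data, it gives the {\em stability
estimate}
\begin{equation}\label{eqn-stab}
\sup_{\R^n}\big|e^{-u_1}-e^{-u_2}\big|(\cdot,t)
\le e^{(1+2c)t}\,\sup_{\R^n}\big|e^{-u_1}-e^{-u_2}\big|(\cdot,0).
\end{equation}
\end{enumerate}
\end{remark}

Two further results follow with little extra work. The first concerns the complete
{\em graphs over subdomains} constructed by S\'aez and Schn\"urer \cite{SS}. It
corresponds to \cite[Theorem 1.4]{DS}, but asks for no regularity of the moving
boundary.

\begin{thm}[Uniqueness over subdomains]\label{thm-sub}
Let $\cD$ be a relatively open subset of $\R^n\times[0,T]$, with relative boundary
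$\partial\cD$ and initial slice $\Omega_0$. Let $u_0\colon\Omega_0\to\R$ be
continuous, with $u_0(x)\to+\infty$ as $|x|\to\infty$ if $\Omega_0$ is unbounded.
Let $u_1,u_2$ be smooth solutions of the equation in \eqref{eqn-IVP} on
$\cD\cap\{t>0\}$ that satisfy \eqref{eqn-curv}, have initial value $u_0$, and tend
to $+\infty$ at every point of $\partial\cD$. Then $u_1=u_2$.
\end{thm}

The second concerns entire graphs that are {\em not necessarily proper}. In
\cite[Theorem 4.4]{DS} these are treated under the assumptions that $u_0$ is
bounded below and that $|Du_0|$ is bounded on each sublevel set of $u_0$. We remove
the second assumption and weaken the first.

\begin{thm}[Uniqueness without properness]\label{thm-np}
Theorem \ref{thm-main} remains true if properness is replaced by the condition
$\liminf_{|x|\to\infty}u_0(x)/|x|\ge0$. In particular, it holds for every
continuous $u_0$ that is bounded below.
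\end{thm}

Section \ref{sec-main} contains the entire proof of Theorem \ref{thm-main}. Theorems
\ref{thm-sub} and \ref{thm-np} are deduced in Sections \ref{sec-sub} and
\ref{sec-np}.

\begin{remark}
The paper \cite{DS} also proves uniqueness for curves and for rotationally symmetric
solutions, by a different method and without \eqref{eqn-curv}. We do not revisit
those results. Theorem numbers in \cite{DS} refer to the arXiv version.
\end{remark}

\section{Proper entire graphs - Theorem \ref{thm-main}}\label{sec-main}

We state the comparison for sub- and supersolutions on a relatively open set
$\cD\subset\R^n\times[0,T]$, since the proof is no longer. For Theorem
\ref{thm-main} only solutions on $\cD=\R^n\times[0,T]$ are needed. We write
$g=I+Du\otimes Du$ and $\bg=I+D\bu\otimes D\bu$.

\begin{prop}\label{prop-comp}
Let $u,\bu$ be continuous on $\cD$ and smooth for $t>0$, where they satisfy
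\[
u_t\le\tr\,(g^{-1}D^2u),\qquad
\bu_t\ge\tr\,(\bg^{-1}D^2\bu),\qquad
B:=D^2\bu+c\,\bg\ge0
\]
for some $c\ge0$. Assume that $\{\bu\le L\}$ is compact for every $L\in\R$. Then,
with $K=1+2c$,
\[
W:=e^{-Kt}\big(e^{-\bu}-e^{-u}\big)\le\sup_{\cD\cap\{t=0\}}W_+
\qquad\mbox{on }\cD.
\]
In particular, if $u\le\bu$ at $t=0$, then $u\le\bu$ on $\cD$.
\end{prop}

\begin{proof}
Suppose not. Since $W<e^{-\bu}$, the set $\{W\ge m\}$ is compact for each $m>0$.
Hence $W$ attains a positive maximum at a point with $t>0$. We compute at this
point, where
\[
\mu:=e^{\bu-u}\in(0,1),\qquad P:=Du\otimes Du\ge0 .
\]
Multiplied by $e^{Kt+\bu}$, the conditions $DW=0$, $D^2W\le0$ and $W_t\ge0$ read
\begin{equation}\label{eqn-max}
D\bu=\mu\,Du,\qquad
\mu\,D^2u\le D^2\bu+\mu(1-\mu)P,\qquad
\mu\,u_t\ge\bu_t+K(1-\mu),
\end{equation}
where the first relation was used in the second. The first relation gives
\[
\bg=g-(1-\mu^2)P\le g .
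\]
Inserting $D^2\bu=B-c\,g+c(1-\mu^2)P$ into the second, and using
$\mu+c(1+\mu)\le K$, we get
\[
\mu\,D^2u\le B-c\,g+K(1-\mu)P .
\]
Now take the trace with respect to $g$. Since $B\ge0$ and $g^{-1}\le\bg^{-1}$,
\[
\tr\,(g^{-1}B)\le\tr\,(\bg^{-1}B)\le\bu_t+nc .
\]
Moreover $\tr\,(g^{-1}P)=|Du|^2/(1+|Du|^2)<1$. Therefore
$\mu\,u_t<\bu_t+K(1-\mu)$, which contradicts the third relation in
\eqref{eqn-max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The trace of \eqref{eqn-hess} with respect to $g$ gives $\partial_tu_i\ge-nc$. Thus
$u_i+nct$ decreases to the continuous function $u_0$ as $t\downarrow0$. By Dini's
theorem the convergence is locally uniform, so $u_i$ extends continuously to
$\R^n\times[0,T]$. Also
\begin{equation}\label{eqn-lower}
u_i(x,t)\ge u_0(x)-nct ,
\end{equation}
so the sets $\{u_i\le L\}$ are compact, because $u_0$ is proper. Proposition
\ref{prop-comp}, applied to $(u_1,u_2)$ and to $(u_2,u_1)$, gives
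\eqref{eqn-stab}, and hence $u_1=u_2$.
\end{proof}

\section{Graphs over subdomains - Theorem \ref{thm-sub}}\label{sec-sub}

The only new point is that the domains shrink in time, so that \eqref{eqn-lower}
still makes sense.

\begin{proof}[Proof of Theorem \ref{thm-sub}]
Fix $(x,t)\in\cD$ with $t>0$, and let $s_0<t$ be the infimum of those $s\ge0$ for
which $\{x\}\times[s,t]\subset\cD$. Since $\partial_tu_i\ge-nc$, we have
$u_i(x,s)\le u_i(x,t)+ncT$ for $s\in(s_0,t]$. So $(x,s_0)$ does not lie on
$\partial\cD$. It therefore lies in $\cD$, and $s_0=0$ because $\cD$ is relatively
open. Consequently $x\in\Omega_0$ and \eqref{eqn-lower} holds.

Dini's theorem, applied on compact cylinders in $\cD$ based in $\Omega_0$, shows
that $u_i$ extends continuously to $\cD$. The sets $\{u_i\le L\}$ are closed in
$\cD$, are bounded by \eqref{eqn-lower}, and do not accumulate on $\partial\cD$.
Hence they are compact, and Proposition \ref{prop-comp} gives both $u_1\le u_2$ and
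$u_2\le u_1$.
\end{proof}

\section{Entire graphs that need not be proper - Theorem \ref{thm-np}}\label{sec-np}

We make one of the solutions proper by adding a function of small slope, and we
absorb the resulting error by running time slightly faster. Rescaling a monotone
flow in order to gain in a comparison is a familiar device in the level set theory;
compare the nonfattening criteria in \cite{BSS,BCaL}.

\begin{proof}[Proof of Theorem \ref{thm-np}]
As in Section \ref{sec-main}, both solutions are continuous up to $t=0$ and satisfy
\eqref{eqn-lower}. Write $u=u_1$ and $\bu=u_2$. Let $\rho=\sqrt{1+|x|^2}$, so that
$|D\rho|\le1$ and $0\le D^2\rho\le I$. Given $\delta>0$, put $\sigma=(1+\delta)^2$
and $\kappa=nc\,(\sigma-\sigma^{-1})+n\delta$, and define
\[
U(x,t)=\bu(x,\sigma t)+\delta\rho(x)+\kappa t
\qquad\mbox{on }\R^n\times[0,T/\sigma].
\]
Then $U\ge u_0+\delta\rho-ncT$. By the hypothesis on $u_0$, the sublevel sets of $U$
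are compact.

Let $G=I+DU\otimes DU$. Below, $\bu_t$, $D\bu$, $\bg$ and $B=D^2\bu+c\,\bg\ge0$ are
evaluated at $(x,\sigma t)$. For $\xi\in\R^n$, the lengths of $\xi$ in the metrics
$G$ and $\bg$ are $|(\xi,DU\cdot\xi)|$ and $|(\xi,D\bu\cdot\xi)|$. Both are at least
$|\xi|$, and they differ by at most $\delta|\xi|$. Hence
\[
\sigma^{-1}\bg\le G\le\sigma\bg .
\]
From $D^2U=B-c\,\bg+\delta D^2\rho$ we now obtain $D^2U+c\sigma\,G\ge0$ and
\[
\tr\,(G^{-1}D^2U)
\le\sigma\tr\,(\bg^{-1}B)-\frac{nc}{\sigma}+n\delta
=\sigma\bu_t+\kappa=U_t .
\]
Since $u\le U$ at $t=0$, Proposition \ref{prop-comp}, with $c\sigma$ in place of
$c$, gives $u\le U$. Letting $\delta\to0$, we find that $u\le\bu$ for $t<T$, and by
continuity also for $t=T$. The reverse inequality follows by symmetry.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS} S.~B. Angenent, P.~Daskalopoulos and N.~Sesum,
{\em Dynamics of convex mean curvature flow}, arXiv:2305.17272.

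\bibitem{BC} M.~Bardi and I.~Capuzzo-Dolcetta,
{\em Optimal control and viscosity solutions of Hamilton--Jacobi--Bellman
equations}, Birkh\"auser, Boston, 1997.

\bibitem{BBL} G.~Barles, S.~Biton and O.~Ley,
{\em A geometrical approach to the study of unbounded solutions of quasilinear
parabolic equations}, Arch. Ration. Mech. Anal. {\bf 162} (2002), 287--325.

\bibitem{BSS} G.~Barles, H.~M. Soner and P.~E. Souganidis,
{\em Front propagation and phase field theory},
SIAM J. Control Optim. {\bf 31} (1993), 439--469.

\bibitem{BCaL} S.~Biton, P.~Cardaliaguet and O.~Ley,
{\em Nonfattening condition for the generalized evolution by mean curvature and
applications}, Interfaces Free Bound. {\bf 10} (2008), 1--14.

\bibitem{BChL} S.~Biton, E.~Chasseigne and O.~Ley,
{\em Uniqueness without growth condition for the mean curvature equation with
radial initial data}, Comm. Partial Differential Equations {\bf 28} (2003),
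1503--1526.

\bibitem{CY} B.-L. Chen and L.~Yin,
{\em Uniqueness and pseudolocality theorems of the mean curvature flow},
Comm. Anal. Geom. {\bf 15} (2007), 435--490.

\bibitem{CZ} K.-S. Chou and X.-P. Zhu,
{\em Shortening complete plane curves},
J. Differential Geom. {\bf 50} (1998), 471--504.

\bibitem{DS} P.~Daskalopoulos and M.~S\'aez,
{\em Uniqueness of entire graphs evolving by mean curvature flow},
J. Reine Angew. Math. {\bf 796} (2023), 201--227; arXiv:2110.12026.

\bibitem{EH1} K.~Ecker and G.~Huisken,
{\em Mean curvature evolution of entire graphs},
Ann. of Math. (2) {\bf 130} (1989), 453--471.

\bibitem{EH2} K.~Ecker and G.~Huisken,
{\em Interior estimates for hypersurfaces moving by mean curvature},
Invent. Math. {\bf 105} (1991), 547--569.

\bibitem{LS} B.~S. Lambert and O.~C. Schn\"urer,
{\em Instability of mean curvature flow in expander coordinates},
arXiv:2610.32819.

\bibitem{SS} M.~S\'aez and O.~C. Schn\"urer,
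{\em Mean curvature flow without singularities},
J. Differential Geom. {\bf 97} (2014), 545--570.

\end{thebibliography}

\end{document}
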